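\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Le}{\mathcal L}
\newcommand{\Per}{\mathcal P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\ga}{{\boldsymbol\gamma}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

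\title[Loop decomposition of divergence-free measures]{A short proof of the loop decomposition of divergence-free measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baratchart, Villalobos Guill\'en and Hardin proved that a finite divergence-free measure on the plane is a superposition, without cancellation, of oriented rectifiable Jordan curves. These curves bound a nested family of sets and are approximately continuous with respect to the level. We give a short proof of the complete statement, from textbook measure theory, the basic theory of $BV$ functions and the Jordan curve theorem. The curves are found by minimizing the sum of the squared lengths over all ways of writing a boundary as a sum of closed curves without cancellation. Their dependence on the level is controlled by monotonicity. No structure theorem for currents, solenoids or indecomposable sets is assumed.
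\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the loop decomposition of Baratchart, Villalobos Guill\'en and Hardin \cite[Theorem~4.5]{BVH}, on which their uniqueness results for inverse magnetization problems on thin plates are based. It expresses a finite divergence-free measure on $\R^2$ as an integral, over a real parameter $t$, of countable sums of unit tangent fields to rectifiable Jordan curves. It also describes how the curves depend on $t$ and where curves with different values of $t$ can meet. We prove all of these assertions in Theorem~\ref{main}.

A planar divergence-free measure is a rotated gradient, and the co-area formula cuts it into the oriented boundaries of the suplevel sets of a function. Two difficulties remain: each boundary must be split into Jordan curves, and the splitting must be controlled as the level varies.

For the first, we approximate the set by smooth ones and pass to the limit in their boundary curves. This writes the boundary as a sum of closed curves of the right total length, which may have multiple points. Among all such sums we take one that minimizes the sum of the \emph{squares} of the lengths. Its curves are simple, because cutting a curve at a double point replaces $(a+b)^2$ by $a^2+b^2$. A single application of the Arzel\`a--Ascoli theorem, Lemma~\ref{compact}, gives both the limit and the minimizer.

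For the second, we observe that the connected components of a monotone family of sets fall into countably many monotone families. Applied twice, this shows that the curves are Borel functions of the level. Approximate continuity then comes from Lusin's theorem.

\subsection{Background and Overview of the Proof}

Smirnov \cite{Smi} decomposed divergence-free measures on $\R^n$ into elementary solenoids, and suggested the use of the co-area formula when $n=2$. The proof in \cite{BVH} takes its Jordan curves from the structure theory of Ambrosio, Caselles, Masnou and Morel \cite[Theorem~7 and Corollary~1]{ACMM}. It determines their orientations by a case analysis, and obtains approximate continuity from the stability of a variational problem for measure-theoretic connected components. Independently, Bonicatto and Gusev \cite{BG} proved a superposition formula over simple closed curves in two ways: by Choquet's theorem and a description of extreme points, and by a variant of the decomposition of a $BV$ function into monotone ones due to Bianchini and Tonon \cite{BT}. They too rely on \cite[Theorem~7]{ACMM}.

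The splitting of one boundary into Jordan curves is also a case of Federer's decomposition of integral $1$-currents \cite[4.2.25]{Fed}. The argument closest to ours is that of Bonicatto, Del Nin and Pasqualetto \cite{BDP}, who prove Federer's result in metric spaces and deduce the planar one. They obtain curves from the Arzel\`a--Ascoli theorem (see also \cite{Por}). To make them simple they use a separate decomposition into indecomposable currents, proved by a variational method modeled on \cite{ACMM} or by a greedy algorithm. Thus both the passage to the limit in curves and the use of an extremal decomposition are borrowed ideas. The simplification consists in posing the extremal problem on the curves themselves. No theory of currents is then needed, and Fatou's lemma gives all the semicontinuity required.

Following a component from one level to the others is also a known device, used in the monotone decompositions of \cite{BT,BG,BLP}. There one family of components is extracted and subtracted from the function, and the process is iterated. In Lemma~\ref{branches} we follow all components at once, so that nothing is subtracted and there is no exhaustion argument.

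Section~\ref{sec:curves} splits a single boundary into Jordan curves. Section~\ref{sec:levels} arranges the curves as in \cite{BVH} and studies their dependence on the level; it is needed only for the assertions about continuity and measurability. Section~\ref{sec:main} integrates over the levels. None of the results just discussed is used in the proofs.

\subsection{Notation and classical facts}

Let $\M$ be the space of finite $\R^2$-valued Borel measures on $\R^2$, which is dual to $C_0(\R^2,\R^2)$. For $\bmu\in\M$ we write $|\bmu|$ for the total variation measure, $\|\bmu\|=|\bmu|(\R^2)$ and $\bu_\bmu=d\bmu/d|\bmu|$. We shall often use that
\begin{equation}\label{nocancel}
\bmu=\sum_n\bmu_n\quad\text{and}\quad\sum_n\|\bmu_n\|\le\|\bmu\|\qquad\text{imply}\qquad|\bmu|=\sum_n|\bmu_n|.
\end{equation}
Indeed, $\sum_n|\bmu_n|-|\bmu|$ is then a nonnegative measure of total mass at most $0$.

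Lebesgue measure on $\R^d$ is $\Le_d$, one-dimensional Hausdorff measure is $\Ha$, and $\llcorner$ denotes restriction of a measure. We write $\B(x,r)$ for an open disk and $\sph(x,r)$ for its boundary. We put $m=e^{-|x|^2}\Le_2$, a finite measure with the same null sets as $\Le_2$. A set is \emph{$1$-rectifiable} if countably many Lipschitz curves cover it up to an $\Ha$-null set.

Let $\nabla^\perp\phi=(\partial_2\phi,-\partial_1\phi)$. Every divergence-free $\bnu\in\M$ equals $\nabla^\perp\phi$ for some $\phi\in L^1_{loc}(\R^2)$, called a \emph{stream function}. Indeed, the mollifications of $\bnu$ are of the form $\nabla^\perp\phi_\delta$, with $\phi_\delta$ smooth and of mean zero on the unit disk. As $\|\nabla\phi_\delta\|_{L^1}\le\|\bnu\|$, the Poincar\'e inequality and Rellich's theorem give a limit in $L^1_{loc}$ along a sequence $\delta\to0$.

For a measurable set $E\subset\R^2$, put $E^c=\R^2\setminus E$ and $\bD_E=\nabla^\perp\chi_E$. The \emph{perimeter} $\Per(E)$ is $\|\bD_E\|$ if $\bD_E\in\M$, and $\infty$ otherwise. Let $E^0$ and $E^1$ be the sets of points where $E$ has density $0$ and $1$. The \emph{measure-theoretic boundary} is $\partial_ME=(E^0\cup E^1)^c$. Sets of finite perimeter, and inclusions between them, are understood up to $\Le_2$-null sets. We use the following classical facts.

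\begin{enumerate}
\item[(a)] The sets of finite perimeter form an algebra, $\Per$ is lower semicontinuous under $L^1_{loc}$ convergence of characteristic functions, and $\min\{\Le_2(E),\Le_2(E^c)\}\le c\,\Per(E)^2$ for an absolute constant $c$ \cite[Proposition~3.38, Theorem~3.46]{AFP}.
\item[(b)] If $\Per(E)<\infty$, there are smoothly bounded open sets $E_k$ with $\chi_{E_k}\to\chi_E$ in $L^1_{loc}$ and $\Per(E_k)\to\Per(E)$ \cite[Theorem~3.42]{AFP}.
\item[(c)] If $\Per(E)<\infty$, then $|\bD_E|=\Ha\res\partial_ME$, and $E$ has density $1/2$ at $\Ha$-a.e.\ point of $\partial_ME$ \cite[Theorems~3.59 and 3.61]{AFP}.
\item[(d)] If $\phi\in L^1_{loc}$ and $\bnu=\nabla^\perp\phi\in\M$, then $\{\phi>t\}$ has finite perimeter for a.e.\ $t$, and for every Borel set $B$ we have the co-area formulas \cite[Theorem~3.40]{AFP}
\[
\bnu(B)=\int_\R\bD_{\{\phi>t\}}(B)\,dt,\qquad|\bnu|(B)=\int_\R|\bD_{\{\phi>t\}}|(B)\,dt.
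\]
\item[(e)] If $A$ is Borel and $\Ha(A)<\infty$, then $\Ha(A\cap\B(x,r))=o(r)$ as $r\to0$, for $\Ha$-a.e.\ $x\notin A$ \cite[Theorem~6.2]{Mat}.
\end{enumerate}

\section{Boundaries as sums of curves}\label{sec:curves}

\subsection{Loops and their measures}

A \emph{loop} is a Lipschitz map $\ga:\R/\mathbb Z\to\R^2$. Its length is $\ell(\ga)=\int_0^1|\ga'|$, and it defines a divergence-free measure $\bR_\ga\in\M$, of norm at most $\ell(\ga)$, by
\[
\langle\bR_\ga,\bg\rangle=\int_0^1\bg(\ga(s))\cdot\ga'(s)\,ds.
\]
Neither $\ell(\ga)$ nor $\bR_\ga$ changes when $\ga$ is reparametrized with constant speed. Since $\int_0^1\ga'=0$, we may subtract the constant $\bg(\ga(0))$ from $\bg$ in the integral. This gives
\begin{equation}\label{square}
|\langle\bR_\ga,\bg\rangle|\le\Lip(\bg)\,\ell(\ga)^2,\qquad\bg\in C^1_c(\R^2,\R^2).
\end{equation}

By a \emph{Jordan curve} we mean an injective loop $\ga$ of constant speed, so that our Jordan curves are parametrized and rectifiable. If $\Gamma$ is its image and $\btau=\ga'/|\ga'|$ its unit tangent, viewed as a function on $\Gamma$, then $\bR_\ga=\btau\,\Ha\res\Gamma$. The \emph{sides} of $\Gamma$ are the two components $\operatorname{int}\Gamma$ and $\operatorname{ext}\Gamma$ of its complement. Each side $H$ satisfies Green's formula:
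\begin{equation}\label{green}
\bD_H=\pm\bR_\ga,\qquad\partial_MH=\Gamma\ \text{ mod-}\Ha.
\end{equation}
Indeed, a stream function of $\bR_\ga$ is constant on each side, so $\bR_\ga=a\bD_H$ with $a\ne0$. By (c) we get $\Ha\res\Gamma=|a|\,\Ha\res\partial_MH$, which forces \eqref{green}. The curve is \emph{counterclockwise} if $\bR_\ga=\bD_{\operatorname{int}\Gamma}$, and \emph{clockwise} otherwise.

\subsection{Decomposition of a boundary into Jordan curves}

A \emph{system} is a sequence of loops $\Lambda=(\ga_n)_{n\ge1}$ of finite total length; constant loops may be inserted or deleted at will. We set
\[
\bR_\Lambda=\sum_n\bR_{\ga_n},\qquad\ell_1(\Lambda)=\sum_n\ell(\ga_n),\qquad\ell_2(\Lambda)=\sum_n\ell(\ga_n)^2.
\]

\begin{lemma}\label{compact}
Let $\Lambda^k$ be systems with $L:=\sup_k\ell_1(\Lambda^k)<\infty$, such that $\bR_{\Lambda^k}\to\bmu$ in the sense of distributions. Then there is a system $\Lambda$ with $\bR_\Lambda=\bmu$ and $\ell_p(\Lambda)\le\limsup_k\ell_p(\Lambda^k)$ for $p=1,2$.
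\end{lemma}

\begin{proof}
Give the loops $\ga^k_n$ of $\Lambda^k$ constant speed and order them by nonincreasing length. Then $\Lip(\ga_n^k)=\ell(\ga^k_n)\le L/n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that for each $n$, as $k\to\infty$, either $\ga^k_n$ converges uniformly to a loop $\ga_n$, or it tends uniformly to infinity. In the second case let $\ga_n$ be a constant loop. In both cases
\[
\ell(\ga_n)\le\liminf_k\ell(\ga^k_n),\qquad\langle\bR_{\ga^k_n},\bg\rangle\to\langle\bR_{\ga_n},\bg\rangle\quad\text{for }\bg\in C_c^\infty(\R^2,\R^2).
\]
In the first case this holds because $(\ga_n^k)'\to\ga_n'$ weak-$*$ in $L^\infty$ while $\bg\circ\ga^k_n\to\bg\circ\ga_n$ uniformly. In the second, $\ga^k_n$ eventually misses the support of $\bg$. Fatou's lemma now gives the bounds on $\ell_p(\Lambda)$, where $\Lambda=(\ga_n)$. By \eqref{square} we have $|\langle\bR_{\ga^k_n},\bg\rangle|\le\Lip(\bg)L^2/n^2$, so we may sum the limits over $n$ to get $\langle\bmu,\bg\rangle=\langle\bR_\Lambda,\bg\rangle$.
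\end{proof}

\begin{prop}\label{jordan}
If $\Per(E)<\infty$, there is an at most countable family of Jordan curves $\ga_n$, with images $\Gamma_n$, such that
\begin{equation}\label{dec}
\bD_E=\sum_n\bR_{\ga_n},\qquad\Ha\res\partial_ME=\sum_n\Ha\res\Gamma_n.
\end{equation}
In particular, mod-$\Ha$, the $\Gamma_n$ are pairwise disjoint and their union is $\partial_ME$.
\end{prop}

\begin{proof}
Call a system $\Lambda$ admissible if $\bR_\Lambda=\bD_E$ and $\ell_1(\Lambda)\le\Per(E)$. Take $E_k$ as in (b). The boundary of $E_k$ is a properly embedded one-dimensional manifold of finite length, so its components are closed curves. By the classical Green formula they form, suitably oriented, a system $\Lambda^k$ with $\bR_{\Lambda^k}=\bD_{E_k}$ and $\ell_1(\Lambda^k)=\Per(E_k)$. Lemma~\ref{compact} shows that admissible systems exist. Applied to a minimizing sequence, it also shows that some admissible $\Lambda$ minimizes $\ell_2$.

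Delete the constant loops of $\Lambda$ and give the others constant speed. Suppose one of them takes the same value at two distinct points of $\R/\mathbb Z$. Cutting it there yields two loops, of lengths $a,b>0$. This leaves $\bR_\Lambda$ and $\ell_1(\Lambda)$ unchanged and lowers $\ell_2(\Lambda)$ by $2ab$, which is impossible. Hence $\Lambda$ consists of Jordan curves. The second identity in \eqref{dec} follows from \eqref{nocancel} and (c).
\end{proof}

\section{Connected components of nested sets}\label{sec:levels}

The curves in Proposition~\ref{jordan} are not unique when they touch. The continuity assertion of \cite{BVH} concerns a particular choice, made in terms of connected components, which we now recover.

\subsection{Components and their boundary curves}

Let $\Per(E)<\infty$. A measurable set $A\subset E$ is a \emph{piece} of $E$ if $\Per(A)+\Per(E\setminus A)\le\Per(E)$. Equality then holds, and $|\bD_A|\le|\bD_E|$, by \eqref{nocancel}. The set $E$ is \emph{indecomposable} if it has positive area and no pieces other than $\emptyset$ and $E$. The indecomposable pieces of $E$ are its \emph{$M$-connected components}, or \emph{components} for short.

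The next two lemmas are known, and we include proofs to keep the note self-contained. For the first, compare \cite[Lemma~2.14]{BG}. The second is \cite[Theorem~1]{ACMM}; proving it by means of atoms is an idea of Kirchheim \cite{Kir}, see also \cite{BPR}.

\begin{lemma}\label{cut}
If $F$ and $U$ have finite perimeter and $\Ha(F^1\cap\partial_MU)=0$, then $F\cap U$ is a piece of $F$. This applies in particular when $U$ is a piece of a set $E\supset F$.
\end{lemma}

\begin{proof}
Put $A=F\cap U$ and $B=F\setminus U$. Both have density $0$ or $1$ at each point of $F^0$ and of $F^1\setminus\partial_MU$. Hence $\partial_MA\cup\partial_MB\subset\partial_MF$ mod-$\Ha$. On the other hand, by (c), $F$ has density $\frac12+\frac12=1$ at $\Ha$-a.e.\ point of $\partial_MA\cap\partial_MB$. This intersection is therefore $\Ha$-null, and $\Per(A)+\Per(B)\le\Per(F)$. If $U$ is a piece of $E\supset F$, then $\partial_MU\subset\partial_ME$ mod-$\Ha$, while $F^1\subset E^1$.
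\end{proof}

\begin{lemma}\label{comp}
A set $E$ of finite perimeter has at most countably many components $Y_i$. They partition $E$, and
\[
\bD_E=\sum_i\bD_{Y_i},\qquad\Per(E)=\sum_i\Per(Y_i).
\]
Every indecomposable $F\subset E$ is contained in one of them.
\end{lemma}

\begin{proof}
By the triangle inequality, a piece of a piece of $E$ is a piece of $E$. So is the intersection of two pieces, by Lemma~\ref{cut}, and an increasing union of pieces, by lower semicontinuity. Thus the pieces form a $\sigma$-algebra on $E$. By Lemma~\ref{cut} again, a piece of $E$ contained in another piece $A$ is a piece of $A$. It follows that $\Per$ is finitely additive on this $\sigma$-algebra, and that the atoms of $m$ on it are exactly the components.

There are at most countably many atoms $Y_i$, and $Z=E\setminus\bigcup_iY_i$ is atomless. So for each $N\ge2$ we can divide $Z$ into $N$ pieces of $m$-measure $m(Z)/N$. Each of these, as well as its complement, has area at least $m(Z)/N$, whence $\Per(E)\ge N\sqrt{m(Z)/(cN)}$ by (a). Letting $N\to\infty$ gives $m(Z)=0$. Therefore $\bD_E=\sum_i\bD_{Y_i}$, which gives $\Per(E)\le\sum_i\Per(Y_i)$, and finite additivity gives the reverse inequality. Finally, some $F\cap Y_i$ has positive area. Being a piece of $F$ by Lemma~\ref{cut}, it equals $F$.
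\end{proof}

\begin{lemma}\label{sides}
If $Y$ is indecomposable, then every component of $Y^c$ is a side of a Jordan curve.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{jordan} to $Y$. Each $\Gamma_n$ lies in $\partial_MY=\partial_M(Y^c)$ mod-$\Ha$. By Lemma~\ref{cut}, $Y\cap\operatorname{int}\Gamma_n$ is a piece of $Y$, so $Y$ lies in one side of $\Gamma_n$. The other side $H_n$ is a piece of $Y^c$, by the same lemma. Moreover $H_n$ is indecomposable: if $A$ is a piece of $H_n$, then $|\bD_A|\le|\bD_{H_n}|$ vanishes on the connected open set $H_n$, so $\chi_A$ is constant there. Thus the $H_n$ are components of $Y^c$. By \eqref{green} and \eqref{dec} they are distinct, and their perimeters add up to $\Per(Y^c)$. By Lemma~\ref{comp}, any further component would have perimeter zero. It would then be $\emptyset$ or $\R^2$, which is impossible.
\end{proof}

Let $\Per(E)<\infty$. To each component $Y$ of $E$ and each component $H$ of $Y^c$ we associate the Jordan curve $\ga$ bounding $H$, oriented so that $\bR_\ga=-\bD_H$. Two applications of Lemma~\ref{comp} give
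\[
\bD_E=-\sum_Y\sum_H\bD_H,\qquad\Per(E)=\sum_Y\sum_H\Per(H).
\]
In view of \eqref{nocancel}, \emph{these curves also satisfy \eqref{dec}}.

Following \cite[Section~4]{BVH}, we arrange them in an \emph{array} $(\ga_{k,j})_{k,j\in\N}$, where $\N=\{0,1,2,\dots\}$. By (a), the components of finite area of any set of finite perimeter have summable areas, and there is exactly one other component if the set has infinite area. Let $Y_0$ be the component of $E$ of infinite area, if there is one, and let $Y_1,Y_2,\dots$ be the others, by nonincreasing area. Row $k$ lists the curves bounding the components of $Y_k^c$, by nonincreasing area of these components. Thus $\ga_{k,0}$ is counterclockwise for $k\ge1$, and all other curves are clockwise. Vacant places are filled with a \emph{degenerate} curve, which by convention has $\bR_\ga=0$, length zero and empty image.

Let $\mathcal C$ be the set of all arrays so obtained, each curve being identified with its measure. Fix any distance $d_w$ on $\M$ that induces the weak-$*$ topology on bounded sets, and give $\mathcal C$ the distance $\sup_{k,j}d_w(\bR_{\ga_{k,j}},\bR_{\tilde\ga_{k,j}})$. The space $\dot{\mathcal C}$ used in \cite{BVH} identifies arrays that differ only in how ties between areas are resolved, and carries the quotient topology.

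\subsection{Dependence on the level}

A family of sets indexed by a subset of $\R$ is \emph{monotone} if it is nondecreasing or nonincreasing for inclusion.

\begin{lemma}\label{branches}
Let $I\subset\R$ and let $(A_t)_{t\in I}$ be a monotone family of sets of finite perimeter. There are at most countably many monotone families $(C_i^t)_{t\in I_i}$, each $I_i$ being the intersection of $I$ with an interval, such that for every $t\in I$ the sets $C^t_i$ with $t\in I_i$ list the components of $A_t$ without repetition.
\end{lemma}

\begin{proof}
Replacing $t$ by $-t$ if necessary, assume that $A_t$ is nondecreasing. Choose a countable dense set $Q\subset I$ containing the points of $I$ that are isolated from the left, and the discontinuities of the monotone function $t\mapsto m(A_t)$. Then
\begin{equation}\label{exhaust}
A_t=\bigcup_{s\in Q,\ s\le t}A_s\qquad\text{for every }t\in I.
\end{equation}
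Enumerate the pairs $(s_i,F_i)$ where $s_i\in Q$ and $F_i$ is a component of $A_{s_i}$. For $t\in I$ with $t\ge s_i$, let $C^t_i$ be the component of $A_t$ that contains $F_i$, as given by Lemma~\ref{comp}. If $t'\ge t$, the component of $A_{t'}$ containing $C^t_i$ contains $F_i$, so it is $C_i^{t'}$. Hence each family is nondecreasing, and two families that coincide at some level coincide at all later ones.

By \eqref{exhaust}, each component of $A_t$ meets some $F_i$ with $s_i\le t$ in a set of positive area, and so equals $C^t_i$. To remove repetitions, let $I_i$ consist of those $t\in I\cap[s_i,\infty)$ such that $C^t_i\ne C^t_j$ for all $j<i$ with $s_j\le t$. By the previous paragraph, $I_i$ is an initial segment of $I\cap[s_i,\infty)$.
\end{proof}

A map $\psi$, defined a.e.\ on $\R$ with values in a topological space, is \emph{approximately continuous} at $t_0$ if $\{t:\psi(t)\notin V\}$ has density $0$ at $t_0$ for every neighborhood $V$ of $\psi(t_0)$.

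\begin{prop}\label{cont}
Let $G\subset\R$ be a Borel set of full measure and $(E_t)_{t\in G}$ a monotone family of sets of finite perimeter. The arrays $(\ga^t_{k,j})$ of the $E_t$ can be chosen so that $\ell(\ga^t_{k,j})$ and $\langle\bR_{\ga^t_{k,j}},\bg\rangle$, for $\bg\in C_c^1(\R^2,\R^2)$, are Borel functions of $t$. The map $t\mapsto(\ga^t_{k,j})\in\mathcal C$ is then approximately continuous a.e.
\end{prop}

\begin{proof}
Apply Lemma~\ref{branches} to $(E_t)$, obtaining families $(Y^t_i)$. Apply it again to each family of complements $((Y_i^t)^c)$, obtaining families $(H^t_{i,l})$. All of these are monotone and defined on Borel sets of levels. Their areas are monotone in $t$, and
\[
\langle\bD_{H^t_{i,l}},\bg\rangle=\int_{H^t_{i,l}}(\partial_1g_2-\partial_2g_1)\,d\Le_2
\]
is a difference of two monotone functions of $t$. So all these functions are Borel. Resolve ties between areas according to the indices $i$ and $l$. The place $(k,j)$ of the curve bounding $H^t_{i,l}$ is then a Borel function of $t$, since it is found by counting the indices that satisfy certain inequalities between areas. Hence $\langle\bR_{\ga^t_{k,j}},\bg\rangle$ is Borel. So is $\ell(\ga^t_{k,j})=\sup_{\bg\in\mathcal F}\langle\bR_{\ga^t_{k,j}},\bg\rangle$, where $\mathcal F\subset C^1_c$ is a countable dense subset of the unit ball of $C_0(\R^2,\R^2)$.

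Given $\eta>0$, Lusin's theorem provides a closed set $K\subset G$ with $\Le_1(\R\setminus K)<\eta$, on which the countably many functions
\[
\langle\bR_{\ga^t_{k,j}},\bg\rangle\quad(\bg\in\mathcal F),\qquad\ell(\ga^t_{k,j}),\qquad\sum_{k,j}\ell(\ga^t_{k,j})=\Per(E_t)
\]
have continuous restrictions. Let $t\to t_0$ in $K$. Then $\bR_{\ga^t_{k,j}}\to\bR_{\ga^{t_0}_{k,j}}$ weak-$*$, with bounded norms, for each $(k,j)$. Given $\varepsilon>0$, the lengths outside some finite set of places add up to less than $\varepsilon$ at $t_0$, and hence at all nearby $t\in K$. As the $d_w$-diameter of $\{\bmu:\|\bmu\|\le\varepsilon\}$ tends to $0$ with $\varepsilon$, the convergence is uniform in $(k,j)$. Thus our map has a continuous restriction to $K$. It is therefore approximately continuous at the density points of $K$, that is, a.e.\ on $K$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

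\section{Decomposition of divergence-free measures into loops}\label{sec:main}

One assertion of the theorem concerns the points shared by curves of different levels. At each level the curves agree with the measure-theoretic boundary only up to an $\Ha$-null set, and there are uncountably many levels. The following lemma reduces the matter to countably many.

\begin{lemma}\label{touch}
Let $\Per(E)<\infty$, and let $\Gamma$, $\Gamma'$ be images of Jordan curves with $\Ha(\Gamma\cap E^1)=\Ha(\Gamma'\cap E^0)=0$. If $x\in\Gamma\cap\Gamma'$, then $\Ha(\partial_ME\cap\B(x,2R))\ge R/2$ for all small $R>0$.
\end{lemma}

\begin{proof}
Take $R$ so small that every circle $\sph(x,r)$ with $0<r<R$ meets both curves, and put $p=\Ha(\partial_ME\cap\B(x,2R))$. The map $y\mapsto|y-x|$ does not increase $\Ha$. So the radii $r<R$ for which $\sph(x,r)$ meets $\partial_ME$, $\Gamma\cap E^1$ or $\Gamma'\cap E^0$ form a set of measure at most $p$. For every other $r<R$, the circle contains a point of $E^0$ (on $\Gamma$) and a point of $E^1$ (on $\Gamma'$). The mollifications $f_\delta$ of $\chi_E$ tend to $0$ and $1$ at these points, so $\liminf_{\delta\to0}\int_{\sph(x,r)}|\nabla f_\delta|\,d\Ha\ge1$. By Fatou's lemma and (c),
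\[
R-p\le\liminf_{\delta\to0}\int_{\B(x,R)}|\nabla f_\delta|\,d\Le_2\le|\bD_E|(\B(x,2R))=p.\qedhere
\]
\end{proof}

We now come to \cite[Theorem~4.5]{BVH}. As there, we index the entries of an array by a single integer $n$, using a fixed bijection between $\N^2$ and $\N$.

\begin{theorem}\label{main}
Let $\bnu\in\M$ be divergence-free. There is a set $G\subset\R$ with $\Le_1(\R\setminus G)=0$ and, for each $t\in G$, a set $\Omega(t)$ of finite perimeter and a sequence $(\ga^t_n)_{n\in\N}$ of possibly degenerate rectifiable Jordan curves, with images $\Gamma^t_n$ and unit tangents $\btau^t_n$, having the following properties.
\begin{enumerate}
\item[(i)] For each $t\in G$, the $\Gamma^t_n$ are contained in $\supp\bnu$ and are pairwise disjoint mod-$\Ha$.
\item[(ii)] For each $t\in G$, we have $\bigcup_n\Gamma^t_n=\partial_M\Omega(t)$ mod-$\Ha$.
\item[(iii)] If $t_1<t_2$, then $\Omega(t_1)\supset\Omega(t_2)$. The map $t\mapsto(\ga^t_n)_{n\in\N}$ is approximately continuous a.e.\ as a map into $\mathcal C$, and hence as a map into $\dot{\mathcal C}$.
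\item[(iv)] For every Borel set $B\subset\R^2$, every $\bg\in L^1(|\bnu|)^2$ and every $h\in L^1(|\bnu|)$,
\begin{gather}
\bnu(B)=\int_\R\sum_n\int_{\Gamma^t_n\cap B}\btau^t_n\,d\Ha\,dt,\label{f1}\\
|\bnu|(B)=\int_\R\Ha(\partial_M\Omega(t)\cap B)\,dt=\int_\R\sum_n\Ha(\Gamma^t_n\cap B)\,dt,\label{f2}\\
\int\bg\cdot d\bnu=\int_\R\sum_n\int_{\Gamma^t_n}\bg\cdot\btau^t_n\,d\Ha\,dt,\qquad
\int h\,d|\bnu|=\int_\R\sum_n\int_{\Gamma^t_n}h\,d\Ha\,dt.\label{f3}
\end{gather}
The inner integrals and the sums converge absolutely for a.e.\ $t$.
\item[(v)] The set
\[
J=\bigcup_{t_1\ne t_2\in G}\ \bigcup_{n_1,n_2\in\N}\Gamma^{t_1}_{n_1}\cap\Gamma^{t_2}_{n_2}
\]
is $1$-rectifiable, and $\bnu\res J$ is absolutely continuous with respect to $\Ha$. For a.e.\ $t\in G$ and every $n$, we have $\bu_\bnu=\btau^t_n$ at $\Ha$-a.e.\ point of $\Gamma^t_n$. In particular, for a.e.\ $t$, $\bu_\bnu(x)$ is the tangent to the curve of level $t$ through $x$, for $\Ha$-a.e.\ $x\in J\cap\partial_M\Omega(t)$.
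\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi$ be a stream function of $\bnu$ and $\Omega(t)=\{\phi>t\}$. By (d) there is a Borel set $G$ of full measure such that, for $t\in G$, the set $\Omega(t)$ has finite perimeter and $|\bD_{\Omega(t)}|$ vanishes outside $\supp\bnu$. Let $(\ga^t_n)$ be the array of $\Omega(t)$ given by Proposition~\ref{cont}. Then (iii) holds. Since the array satisfies \eqref{dec} and $\Gamma^t_n$ is the support of $\Ha\res\Gamma^t_n$, we get (i) and (ii).

Substituting \eqref{dec} into (d) gives \eqref{f1} and \eqref{f2}, and hence \eqref{f3} for simple Borel functions. The formula for $h$ extends by monotone convergence, which also gives the absolute convergence. The formula for $\bg$ then extends by dominated convergence. By \eqref{f2}, the choice of representatives of $\bg$ and $h$ is immaterial. This proves (iv).

The tangents are identified as in \cite{BVH}. Take $h=1$ and $\bg=\bu_\bnu$ in \eqref{f3}, with $|\bu_\bnu|=1$ everywhere, and subtract:
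\[
\int_\R\sum_n\int_{\Gamma^t_n}(1-\bu_\bnu\cdot\btau^t_n)\,d\Ha\,dt=0.
\]
The integrand is nonnegative and vanishes only where $\bu_\bnu=\btau^t_n$. This gives the last two assertions of (v).

Next, fix a countable dense set $Q\subset G$. Let $x\in\Gamma^{t_1}_{n_1}\cap\Gamma^{t_2}_{n_2}$ with $t_1<t_2$, and pick $s\in Q\cap(t_1,t_2)$. We have $\Omega(s)^1\subset\Omega(t_1)^1$ and $\Omega(s)^0\subset\Omega(t_2)^0$. By (ii), Lemma~\ref{touch} applies with $E=\Omega(s)$, $\Gamma=\Gamma^{t_1}_{n_1}$ and $\Gamma'=\Gamma^{t_2}_{n_2}$. By (e), $x$ lies in $\partial_M\Omega(s)$ or in an $\Ha$-null set that depends only on $s$. So the countably many curves $\Gamma^s_n$, $s\in Q$, cover $J$ mod-$\Ha$, and $J$ is $1$-rectifiable.

Finally, \eqref{f2} shows that $|\bnu|$ vanishes on all $\Ha$-null sets, and therefore so does $\bnu\res J$.\footnote{The set $J$ is $|\bnu|$-measurable. Indeed, $x\in\Gamma^t_n$ if and only if $|\bR_{\ga^t_n}|(B)>0$ for every rational open disk $B\ni x$, which is a Borel condition on $(t,x)$ by Proposition~\ref{cont}. So $J$ is the projection of a Borel set.}
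\end{proof}

The representing measure of \cite[Proposition~4.6]{BVH}, which puts the decomposition in Smirnov's form, is now obtained directly. Let $\mathcal B_1$ be the closed unit ball of $\M$ with the weak-$*$ topology. When $\ga^t_n$ is not degenerate, put $\bT^t_n=\bR_{\ga^t_n}/\ell(\ga^t_n)\in\mathcal B_1$.

\begin{corollary}
With degenerate curves omitted from the sum, $\rho=\int_\R\sum_n\Ha(\Gamma^t_n)\,\delta_{\bT^t_n}\,dt$ is a finite Borel measure on $\mathcal B_1$. For every Borel set $B\subset\R^2$,
\[
\bnu(B)=\int\bT(B)\,d\rho(\bT),\qquad|\bnu|(B)=\int|\bT|(B)\,d\rho(\bT).
\]
\end{corollary}

\begin{proof}
The maps $t\mapsto\bT^t_n$ are Borel by Proposition~\ref{cont}, and $\rho$ is the sum of the images of the measures $\ell(\ga^t_n)\,dt$ under these maps. Its mass is $\|\bnu\|$, by \eqref{f2}. The functions $\bT\mapsto\bT(B)$ and $\bT\mapsto|\bT|(B)$ are pointwise limits of continuous functions when $B$ is open, so they are Borel for every Borel $B$ by Dynkin's lemma. After a change of variables, the two identities are \eqref{f1} and \eqref{f2}.
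\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM}
L.~Ambrosio, V.~Caselles, S.~Masnou, and J.-M. Morel.
Connected components of sets of finite perimeter and applications to image processing.
\emph{J. Eur. Math. Soc.}, 3(1):39--92, 2001.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{BVH}
L.~Baratchart, C.~Villalobos Guill\'en, and D.~P. Hardin.
Divergence-free measures in the plane and inverse potential problems in divergence form.
arXiv:2006.09072, 2020. Statement numbers refer to this preprint. See also, by the same authors: Inverse potential problems in divergence form for measures in the plane, \emph{ESAIM Control Optim. Calc. Var.}, 27:87, 2021.

\bibitem{BT}
S.~Bianchini and D.~Tonon.
A decomposition theorem for $BV$ functions.
\emph{Commun. Pure Appl. Anal.}, 10(6):1549--1566, 2011.

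\bibitem{BDP}
P.~Bonicatto, G.~Del Nin, and E.~Pasqualetto.
Decomposition of integral metric currents.
\emph{J. Funct. Anal.}, 282, 2022. arXiv:2104.07593.

\bibitem{BG}
P.~Bonicatto and N.~A. Gusev.
On the structure of divergence-free measures on $\R^2$.
\emph{Adv. Calc. Var.}, 15(4):879--911, 2022. arXiv:1912.10936.

\bibitem{BLP}
P.~Bonicatto, P.~Lahti, and E.~Pasqualetto.
Decomposition of functions of bounded variation in Ahlfors-regular PI spaces.
arXiv:2610.14779, 2026.

\bibitem{BPR}
P.~Bonicatto, E.~Pasqualetto, and T.~Rajala.
Indecomposable sets of finite perimeter in doubling metric measure spaces.
\emph{Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1907.10869.

\bibitem{Fed}
H.~Federer.
\emph{Geometric Measure Theory}.
Springer, 1969.

\bibitem{Kir}
B.~Kirchheim.
Lipschitz minimizers of the 3-well problem having gradients of bounded variation.
Preprint, Max Planck Institute for Mathematics in the Sciences, Leipzig, 1998.

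\bibitem{Mat}
P.~Mattila.
\emph{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge University Press, 1995.

\bibitem{Por}
J.~W. Portegies.
Semicontinuity of eigenvalues under intrinsic flat convergence.
arXiv:1401.5017, 2014.

\bibitem{Smi}
S.~K. Smirnov.
Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows.
\emph{St. Petersburg Math. J.}, 5:841--867, 1994.

\end{thebibliography}

\end{document}
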